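\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{maintheorem}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem*{problem}{Problem}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\p}{{\mathbf p}}
\newcommand{\q}{{\mathbf q}}
\newcommand{\w}{{\mathbf w}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ord}{\operatorname{ord}}
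\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dv}{\operatorname{div}}

\title[Exceptional hypersurface singularities]{A short proof of the structure
theorem for three-dimensional exceptional hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kudryavtsev's theorem reduces three-dimensional exceptional log canonical
hypersurface singularities to quasihomogeneous ones, apart from one degenerate
case. We prove it by minimizing one ratio over coordinates and weights. In the
degenerate case we correct the statement and obtain the purely log terminal
blow-up as a weighted blow-up in $\CC^5$. Kudryavtsev's tables are not
recomputed; we give a degree bound and formulas for their entries.
\end{abstract}
\maketitle

\section*{\bf Introduction}
Shokurov's theory of complements \cite{Sh} divides log canonical threefold
singularities into two classes. The nonexceptional ones have complements of
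small index. An exceptional one has a unique purely log terminal (plt) blow-up
$(Y,E)\to X$, and its complements are governed by the log surface
$(E,\Diff_E(0))$ \cite{Pr}. For hypersurfaces this leads to the following
question.

\begin{problem}
Find the plt blow-up of an exceptional singularity from its equation.
\end{problem}

Ishii and Prokhorov \cite{IP} showed that for a canonical singularity with a
non-degenerate equation the answer is a weighted blow-up, and that only finitely
many weights occur. Kudryavtsev \cite{Kud1}, \cite{Kud2} treated arbitrary
equations in four variables. We prove his theorem in the form below. Here $f_\p$
is the initial form of $f$ for the weight $\p$, $\p(f)$ is its weighted degree,
$|\p|=\sum p_i$, and $A(\p)=|\p|-\p(f)$.

\begin{maintheorem}
Let $X=\{f=0\}\subset(\CC^4,0)$ be an exceptional canonical $($resp.\ strictly log
canonical$)$ singularity. There are local coordinates $t,z,x,y$ and a primitive
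weight $\p$ for which one of the following holds. No singularity belongs to both
cases.
\begin{enumerate}
\item $X_\p=\{f_\p=0\}$ is exceptional and canonical $($resp.\ exceptional,
strictly log canonical, and canonical outside $0)$. The $\p$-blow-ups of $X$ and
$X_\p$ are plt and give the same pair $(E,\Diff_E(0))$. The common minimal
complement index is the least $n\ge1$ with $nA(\p)\in\sum\ZZ_{\ge0}p_i$. In the
strictly log canonical case this index is $1$, $\Diff_E(0)=0$, and $E$ is a $K3$
surface with Du Val singularities.

The weight $\p$ is unique, $\deg f_\p\le42$, and only finitely many weights occur.

\item $f_\p=t^3+g^2$, where $g=x^2-zy$. Then $X$ is isomorphic to a complete
intersection $\{g-u=\Phi=0\}\subset\CC^5_{u,t,z,x,y}$ whose initial forms for a
primitive weight $\w$ define
$$X_\w=\{g=u^2+t^3+tP(z,x,y)+Q(z,x,y)=0\},$$
and the first paragraph of $(1)$ holds with $\w$ in place of $\p$, where
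$A(\w)=|\w|-\w(g)-\w(\Phi)$. Such a weight $\w$ is unique. The description in terms
of low order jets is given in Theorem \ref{jets}.
\end{enumerate}
In any dimension, a strictly log canonical quasihomogeneous hypersurface
singularity which is canonical outside $0$ is exceptional.
\end{maintheorem}

This differs from the statement in \cite{Kud1} in two ways.

First, in case (2) that paper asserts that $\p$ is unique, and it describes the
blow-up only for $f=t^3+g^2+f_{\ge5}(z,x,y)$, in terms of the forms $f_5$ and $f_6$.
Example \ref{counter} shows that $\p$ need not be unique, and that the description
by jets needs an extra hypothesis. The version above covers all of case (2).

Second, the statement in \cite{Kud1} refers to tables of the well-formed
canonical polynomials $f_\p$, produced with the help of a computer enumeration.
\emph{We do not repeat the enumeration or verify the individual rows.} We prove,
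without assuming well-formedness, an explicit bound which makes the list of weights
finite, a criterion for a polynomial to be listed, and formulas for the other
columns.

The proof treats the canonical and strictly log canonical cases together, and it
has two ideas.
\begin{enumerate}
\item Choose the coordinates and the weight so that $A(\p)/|\p|$ is minimal.
\item If $f_\p$ is not log canonical, use the normality of minimal log canonical
centres to find a \emph{coordinate axis} along which it is not log canonical. The
recognition of Du Val points, applied along this axis, then gives either a better
weight or the form $t^3+g^2$.
\end{enumerate}
The passage between $X$ and $X_\p$ is a single computation in the charts of the
blow-up. This removes the stratification of nonisolated singular loci and the toric
partial resolutions of \cite[\S\S1--2]{Kud1}, as well as the successive blow-ups
and the minimal model program used there in case (2). Finiteness is proved without
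dividing the equations into types.

Several ingredients are borrowed. The extremal choice imitates Varchenko's adapted
coordinates \cite{Var}. Lemma \ref{place} goes back to \cite{MP}, Lemma \ref{chart}
is a standard computation (cf.\ \cite[\S8]{Kol1}), and Theorem \ref{transfer} is a
version of results in \cite[\S\S2--3]{IP}, \cite[\S2]{Kud1} and \cite[4.9]{Pr}.
That weights on the ambient space can fail to detect a non-rational hypersurface
singularity, in all coordinates, was shown by Ishii and Tomari \cite{IT}. The
extra variable $u=g$ comes from the classical model of a unigonal $K3$ surface of
degree two in $\PP(1,1,1,2,3)$. The volume estimate in Theorem \ref{bound} is of a
kind familiar from lattice polytopes \cite{Hen}. For the values of the complement
index, which we do not study, see the recent work of Loginov \cite{Log}.

In \S1 we fix notation and compute weighted blow-ups. Quasihomogeneous
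singularities are the subject of \S2, and the main theorem is proved in \S3. The
explicit results are in \S4.

\section{\bf Preliminaries}
We work over $\CC$ with the terminology of \cite{KM}. An \emph{lc place} of an lc
pair is a divisor of log discrepancy $0$, and its centre is an \emph{lc centre}.
A pair on a reduced nonnormal variety is called lc if its normalization, with the
conductor added to the boundary, is lc. A function $h$ on $\CC^N$ is called lc if
$(\CC^N,\dv h)$ is lc. For complete intersections, klt is the same as canonical.
Initial forms depend only on a finite jet of the coordinates. So all coordinate
changes may be taken to be polynomial maps which are \'etale at $0$.

\begin{theorem}\label{known}
\begin{enumerate}
\item {\rm(\cite[5.50]{KM}, \cite{Kwk}, \cite[4.9]{Kol2})} Let $S$ be a reduced
Cartier divisor on a normal local complete intersection $V$, and let $B\ge0$ be a
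$\QQ$-Cartier divisor with no component in $S$. Then $(V,S+B)$ is lc $($resp.\ plt$)$
near $S$ if and only if $(S,B|_S)$ is lc $($resp.\ klt$)$.
\item {\rm(\cite[5.20]{KM})} A pair is lc, plt or klt if and only if its crepant
pull-back by a finite surjective morphism is.
\item {\rm(\cite[1.5, 1.6]{Kaw})} If $V$ is smooth and $(V,B)$ is lc but not klt at
a point, then there is a unique minimal lc centre through this point, and it is
normal there.
\end{enumerate}
\end{theorem}

\begin{definition}
A normal lc germ $(X,0)$ of dimension at least $2$ is \emph{exceptional} if every
lc pair $(X,D)$, with $D$ an effective $\QQ$-divisor, has at most one lc place.
A \emph{plt blow-up} is a projective birational morphism $Y\to X$ whose exceptional
locus is a prime divisor $E$, with $(Y,E)$ plt and $-E$ relatively ample.
If $\Delta$ has coefficients of the form $1-1/m$, an \emph{$n$-complement} of
$(E,\Delta)$ is a divisor $\Delta^+\ge\Delta$ with $(E,\Delta^+)$ lc and
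$n(K_E+\Delta^+)\sim0$. The \emph{minimal complement index} of an exceptional germ
is the least such $n$ for $\Delta=\Diff_E(0)$.
\end{definition}

\begin{lemma}\label{place}
Let $(X,0)$ be exceptional. Then all lc pairs $(X,D)$ which are not klt at $0$ have
the same lc place, and its centre is $0$. In particular, $X$ is singular, and it is
klt outside $0$.
\end{lemma}
\begin{proof}
Suppose that $(X,D)$ has an lc centre $C\ni0$ of positive dimension. Take a Cartier
divisor $H\ni0$ not containing $C$, and the largest $c\ge0$ with $(X,D+cH)$ lc. This
pair has a second lc place, with centre in $H$, which is impossible.

If $X$ is not klt, then $0$ is an lc centre of $X$, so $D=0$. Otherwise take two
divisors $D_0,D_1$ and a common log resolution. For each divisor on it, consider the
set of $\tau\in[0,1]$ for which it computes the threshold of $(1-\tau)D_0+\tau D_1$.
The nonempty sets are finitely many closed intervals with rational ends. They cover
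$[0,1]$, and they are disjoint by exceptionality. So there is only one.
\end{proof}

\subsection{Weighted blow-ups}\label{setup}
A \emph{weight} is a vector $\p\in\QQ^N_{>0}$. For a power series $h$, let $\p(h)$ be
the least weighted degree of its monomials, and let $h_\p$ be the sum of its terms of
that degree. For polynomials we use this notation with any $\q\in\QQ^N$. For small
$\ep>0$,
\begin{equation}\label{perturb}
(\p+\ep\q)(h)=\p(h)+\ep\,\q(h_\p),\qquad h_{\p+\ep\q}=(h_\p)_\q .
\end{equation}

Let $X=\{f^1=\dots=f^r=0\}\subset(\CC^N,0)$ be a normal complete intersection; $r=0$
is allowed. Let $\p$ be a primitive integral weight such that
$X_\p=\{f^1_\p=\dots=f^r_\p=0\}$ is reduced and $\dim X_\p=\dim X$. Put
$A=A(\p)=|\p|-\sum\p(f^j)$. Let $\varphi\colon Y\to X$ be the $\p$-blow-up and $E$ its
reduced exceptional divisor. Write $\OO_Y(1)=\OO_Y(-\mathcal E)$. Then $\mathcal E$ is
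an effective $\QQ$-Cartier $\QQ$-divisor with support $E$, and $-\mathcal E$ is
$\varphi$-ample.

\begin{lemma}\label{chart}
Let $c\ge0$ and $H=\dv h$, where $h_\p$ vanishes on no component of $X_\p$. Let $H_Y$ be
the proper transform of $H$. Then
$$K_Y+E+cH_Y=\varphi^*(K_X+cH)+(A-c\,\p(h))\,\mathcal E .$$
The pair $(Y,E+cH_Y)$ is lc $($resp.\ plt$)$ near $E$ if and only if
$(X_\p,c\dv h_\p)$ is lc $($resp.\ klt$)$ outside $0$.
\end{lemma}
\begin{proof}
Substitute $(s^{p_1}x_1,\dots,s^{p_i},\dots,s^{p_N}x_N)$ in each $f^j$ and divide by
$s^{\p(f^j)}$. The resulting equations define a variety $V_i$, and the quotients
$V_i/\mu_{p_i}$ cover $Y$. The pull-back of $\mathcal E$ is
$S_i=\{s=0\}=X_\p\cap\{x_i=1\}$. The maps $\CC^*\times S_i\to X_\p\setminus0$ form an
\'etale cover, and $V_i\setminus S_i\to X$ is \'etale. Hence $S_i$ is reduced, $V_i$ is
a normal complete intersection, and $K_{V_i}+S_i$ is the pull-back of $K_Y+E$.

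The substitution has Jacobian $\pm p_is^{|\p|-1}$. So the residue form generating
$\omega_X$ pulls back to $s^{A-1}$ times a generator of $\omega_{V_i}$. This gives the
formula. The last assertion follows from Theorem \ref{known}(1),(2).
\end{proof}

The case $r=0$ reads as follows.

\begin{corollary}\label{cone}
If $(\CC^N,c\dv h)$ is lc at $0$, then $c\,\p(h)\le|\p|$, and in the case of equality
$(\CC^N,c\dv h_\p)$ is lc. Conversely, let $(\CC^N,c\dv h_\p)$ be lc outside $0$ and
$c\,\p(h)\le|\p|$. Then $(\CC^N,c\dv h)$ is lc at $0$, and $0$ is not an lc centre if the
inequality is strict. In particular, a function with an lc initial form is lc.
\end{corollary}

\section{\bf Quasihomogeneous singularities}

\begin{theorem}\label{transfer}
In the setting of \ref{setup}, assume that $\dim X\ge2$, $A\ge0$, and the $f^j_\p$ have
no linear terms.
\begin{enumerate}
\item If $X$ is exceptional and $X_\p$ is lc outside $0$, then $X_\p$ is canonical
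outside $0$.
\end{enumerate}
Now suppose that $X_\p$ is canonical outside $0$.
\begin{enumerate}
\setcounter{enumi}{1}
\item Both $X$ and $X_\p$ are canonical if $A>0$, and strictly lc if $A=0$. Their
$\p$-blow-ups are plt and give the same pair
\begin{equation}\label{diff}
E=\operatorname{Proj}\CC[X_\p],\qquad
\Diff_E(0)=\sum_\Gamma\Big(1-\frac1{m_\Gamma}\Big)\Gamma .
\end{equation}
Here $\Gamma$ runs over the prime divisors of $E$, and
$m_\Gamma=\gcd\{p_i: x_i|_\Gamma\ne0\}$.
\item Each of $X$, $X_\p$ is exceptional if and only if
\begin{equation}\tag{$*$}
\big(X_\p,\tfrac Am\dv h\big)\ \text{is klt outside }0
\end{equation}
for every nonzero homogeneous $h\in\CC[X_\p]$ of any degree $m>0$. In that case $E$ is
the divisor of Lemma \ref{place}, and the minimal complement index is the least
$n\ge1$ with $nA\in\sum\ZZ_{\ge0}p_i$.
\item If $A=0$, then $X$ and $X_\p$ are exceptional, $\Diff_E(0)=0$ and $K_E\sim0$. If
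also $\dim X=3$, then $E$ is a $K3$ surface with Du Val singularities.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Take $h$ general of a degree $m>A$ divisible by all $p_i$. By Bertini's theorem and
Lemma \ref{chart}, the pair $(Y,E+\frac AmH_Y)$ is lc and crepant over $(X,\frac AmH)$.
It has only one lc place, so it is plt. Apply Lemma \ref{chart} again.

(2) Lemma \ref{chart} with $c=0$ gives everything except \eqref{diff}. The cone $X_\p$ is
normal, hence irreducible, and it lies in no coordinate hyperplane. So $\mu_{p_i}$ acts
faithfully on $S_i$, and $\mathcal E=E$. By adjunction, $K_{S_i}$ is the pull-back of
$K_E+\Diff_E(0)$. The ramification index of $S_i\to E$ over $\Gamma$ is $m_\Gamma$, so
\eqref{diff} is the Hurwitz formula. Since the $f^j_\p$ form a regular sequence, they
generate the initial ideal of $X$, and we also get
\begin{equation}\label{gr}
\operatorname{gr}_{\ord_E}\OO_{X,0}=\CC[X_\p],\qquad \ord_Ex_i=p_i .
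\end{equation}

(3) By \eqref{gr}, a nonzero effective $\QQ$-Cartier divisor on the germ $X$ can be written
as $c\dv h$, with $h_\p\ne0$ in $\CC[X_\p]$. Put $m=\p(h)$. If the pair is lc, then
$c\le A/m$. If $(*)$ holds, Lemma \ref{chart} then shows that only $E$ can be an lc place.

Conversely, let $X$ be exceptional. The pair used in (1) shows that $E$ is the divisor of
Lemma \ref{place}. So $E$, and no other divisor, computes the threshold of any $h$. This
threshold is therefore $A/m$, and Lemma \ref{chart} gives $(*)$. The same argument applies
to $X_\p$.

Contract the residue form of $X_\p$ with the Euler field. We get a form $\eta$ of degree $A$
which generates every $\omega_{S_i}$. Hence the sections of
$\lfloor-n(K_E+\Diff_E(0))\rfloor$ are the $h\eta^{-n}$ with $h\in\CC[X_\p]$ of degree $nA$.
Thus $(*)$ says that $(E,\Diff_E(0)+D)$ is klt for every effective
$D\sim_\QQ-(K_E+\Diff_E(0))$. When it holds, an $n$-complement exists exactly when there is
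a monomial of degree $nA$.

(4) Here $(*)$ holds by assumption, and there is a $1$-complement. It equals $\Diff_E(0)$,
because $K_E+\Diff_E(0)\equiv0$. So the different is integral, hence zero, and $E$ is klt with
$K_E\sim0$. If $\dim X=3$, then $H^1(E,\OO_E)=0$, since $\CC[X_\p]$ is Cohen--Macaulay.
\end{proof}

The next proposition is the heart of the proof. \emph{Homogeneous coordinates} are four
$\p$-homogeneous polynomials with independent linear parts. Vectors $\q$ are written in the
order $t,z,x,y$.

\begin{proposition}\label{key}
Let $F$ be a $\p$-homogeneous polynomial in four variables which is not lc, with
$\p(F)<|\p|$. Then there are homogeneous coordinates and a nonzero $\q\in\ZZ^4_{\ge0}$ such that
either $\q(F)\ge|\q|$ or $F_\q=t^3+(x^2-zy)^2$.
\end{proposition}
\begin{proof}
Assume that
\begin{equation}\label{stable}
\q(F)<|\q|\quad\text{for all nonzero }\q\ge0,\text{ in all homogeneous coordinates.}
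\end{equation}
In particular $\mult_0F\le3$.

\medskip\noindent
{\it Step 1. In some homogeneous coordinates, $F$ is not lc along an axis.}

Let $c<1$ be the lc threshold of $F$, and let $Z$ be the minimal lc centre of
$(\CC^4,c\dv F)$ through $0$. It is $\CC^*$-invariant and normal at $0$, and $Z\ne\{0\}$ by
Corollary \ref{cone}. The function $F$ is not lc along $Z$. Suppose that $Z$ contains no axis
of any homogeneous coordinates. Then $Z$ is singular at $0$, since a smooth invariant subvariety
is a coordinate subspace. So $Z$ is not a curve. It is not a divisor either, since the square of
its equation would divide $F$. Thus $Z$ is a normal surface.

We claim that $Z$ lies in a smooth hypersurface. If $\mult_0F=2$, use a partial derivative of
$F$. Let $\mult_0F=3$. If the cubic part of $F$ has a multiple factor, take it as $t$; then the
quartic part is not divisible by $t$, by \eqref{stable} for $(2,1,1,1)$. So in all cases a general
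plane through $0$ cuts out a curve singularity of type $D_4$, $D_5$ or $E_6$. These meet their
general polars with multiplicity $6$, $7$ and $8$. Hence, for a general constant vector field
$\partial$ parallel to the plane, $\{F=\partial F=0\}$ is a surface of multiplicity at most $8$ at
$0$. It contains $Z$ with multiplicity at least $3$, because a singular plane curve germ other than a
node meets every polar with multiplicity at least $3$. So $\mult_0Z\le2$. A normal surface double
point has embedding dimension $3$, which proves the claim.

We can now write $Z=\{t=g(z,x,y)=0\}$, with $\mult_0g\ge2$, and
$$F=at^2+btg+eg^2,\qquad b,e\in\CC[z,x,y].$$
Since $F$ does not have normal crossings along $Z$, $g$ divides $(b^2-4ae)|_{t=0}$. If $a(0)\ne0$,
then $a$ is constant. Completing the square gives $F\equiv at^2\bmod g^3$, which contradicts
\eqref{stable} for $(3,1,1,1)$. So $a(0)=0$, and then $b(0)=0$.

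As $Z$ contains no axis, $g$ contains a power of each of $z,x,y$. Their weights are therefore at
most $\p(g)/2$, and only variables of exactly this weight occur in the quadratic part of $g$. There
is at most one such variable: on the plane of two of them $g$ would be a quadratic form, and it would
vanish on a line. So we may assume that the quadratic part of $g$ is a multiple of $z^2$. This
contradicts \eqref{stable} for $(5,3,2,2)$.

\medskip\noindent
{\it Step 2. The equation along the axis.}

Let the axis be the $y$-axis. Then $F|_{y=1}$ is not lc at $0\in\CC^3$, so it has no lc initial form.
By Corollary \ref{cone}, this excludes nonzero forms of degree at most $1$, quadratic forms of rank at
least $2$, the equations of $E_6,E_7,E_8$, and
\begin{equation}\label{cubics}
u^2+P(t,x),\qquad u^2+P(t,x^2),
\end{equation}
where $P$ is a binary cubic which is not a cube, and which contains $t^3$ in the second case.

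Regard $F$ as a polynomial in $t,z,x$ over $\CC[y]$. We use the following remark three times. If a
$\p$-homogeneous form over $\CC[y]$ becomes the $n$th power of a nonzero linear form at $y=1$, then it
equals $y^jM^n$, where the linear form $M$ has a nonzero constant among its coefficients. Indeed, it is
an $n$th power for every $y\ne0$, and Gauss's lemma applies. Such an $M$ can be taken as a homogeneous
coordinate.

The quadratic part of $F$ is nonzero, by \eqref{stable} for $(1,1,1,0)$, and it has rank one. So we may
assume that it is $y^jz^2$. The cubic part is nonzero modulo $z$, by \eqref{stable} for $(1,2,1,0)$. By
\eqref{cubics} we may assume that it is $y^it^3$ modulo $z$.

Put $u=z-\lambda y^{-k}x^2$, with $\lambda\in\CC$ and $k\in\ZZ$ chosen so that $F$, written in $t,u,x$
over $\CC[y^{\pm1}]$, has no term $ux^2$. Give $t,u,x$ the weights $2,3,1$. The only monomials of weight
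less than $6$ which can remain are $x^4$, $tx^3$ and $x^5$. The first of them to occur would give an
initial form of type $E_6$, $E_7$ or $E_8$. So all monomials of $F$ have weight at least $6$. By
\eqref{stable} for $(2,3,1,0)$, $u$ is not a polynomial. After rescaling $x$ we have $\lambda=1$ and
$k\ge1$.

Put $g=x^2-zy^k=-y^ku$ and $\fa=(t,z,x^2)\subset\CC[t,z,x,y]$. Grade by $\deg(t,z,x,y)=(2,2,1,0)$, so that
$\deg u=2$. Among the monomials of weight at least $6$, only $u^2$ has degree at most $4$, and only
$u^2x$, $utx$, $ux^3$ have degree $5$. Every polynomial with all terms of degree at least $6$ lies in
$\fa^3$. Since $g$ is prime to $y$, we obtain
$$F=y^lg^2+2gxL+R,\qquad l\ge0,\quad L\in\fa,\quad \deg L=2,\quad R\in\fa^3 .$$
If $k\ge2$, this contradicts \eqref{stable} for $(4,4,3,1)$. If $k=1$ and $l\ge1$, it contradicts
\eqref{stable} for $(3,3,2,1)$. So $g=x^2-zy$ and $l=0$.

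\medskip\noindent
{\it Step 3. The cubic term.}

In the degree $6$ part of $R-x^2L^2$ replace $x^2$ by $zy$. We get a binary cubic $P(t,z)$ over $\CC[y]$
which contains $y^it^3$, and
$$F\equiv(g+xL)^2+P(t,z)\pmod{\fb},\qquad \fb=g\fa^2+(t,z,x)\fa^3 .$$
On $\{y=1\}$ use the coordinates $t,g,x$ with weights $2,3,1$. Then $z=x^2-g$ has initial form $x^2$, and
$\fb$ has weight at least $7$. So the initial form of $F$ is equivalent to $u^2+P(t,x^2)$, and $P|_{y=1}$ is
a cube by \eqref{cubics}. Write $P=y^nM^3$ as in the remark.

If $n>0$, then $\mult_0F\ge4$. If the coefficient of $t$ in $M$ is divisible by $y$, then \eqref{stable}
fails for $(3,4,3,2)$. So $n=0$, and we can replace $t$ by $M$, which changes neither $\fa$ nor $\fb$. Now
$F_\q=t^3+g^2$ for $\q=(4,4,3,2)$.
\end{proof}

\section{\bf Three-dimensional hypersurface singularities}

\noindent{\bf Proof of the main theorem.}
By Lemma \ref{place}, Theorem \ref{initial} below applies to $X$. If it gives an lc form $f_\p$, then Theorem
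\ref{transfer} yields the first paragraph of (1). If it gives $t^3+g^2$, then Theorems \ref{second} and
\ref{transfer} yield (2).

In both cases $E$ is the divisor of Lemma \ref{place}, so the graded ring \eqref{gr} depends only on $X$. It
has four minimal generators in case (1) and five in case (2). Hence the cases exclude each other. By
\eqref{gr} the weight, $\p$ or $\w$, is determined by the coordinates. Up to order it is determined by $X$
alone, as the list of degrees of the generators. The degree bound and the finiteness are Theorem \ref{bound}.

For the last assertion take $X=X_\p$. Then $A\ge0$ by Corollary \ref{cone}, so $A=0$ by Theorem
\ref{transfer}(2), and Theorem \ref{transfer}(4) applies. \qed

\medskip
In the rest of this section $X=\{f=0\}\subset(\CC^4,0)$ is any singular normal lc germ which is canonical
outside $0$. Let $\m$ be the maximal ideal of $\OO_{\CC^4,0}$, and let $J$ be generated by $f$ and its partial
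derivatives. Write $A(v)$ for the log discrepancy of a valuation $v$ with respect to $(\CC^4,X)$. For a weight
this is $A(\p)$.

\begin{lemma}\label{jac}
There is a constant $C$ such that $v(J)\le C\,(A(v)+v(\m))$ for every divisorial valuation $v$ centred at $0$.
\end{lemma}
\begin{proof}
Let $G_i$ be the components of the normal crossing divisor on a log resolution of $f$, $J$ and $\m$. The pair
$(\CC^4,X)$ is lc, and it is plt outside $0$. So $A(G_i)+\ord_{G_i}\m\ge0$, with strict inequality when the
centre of $G_i$ lies in $\Sing X$, that is, when $\ord_{G_i}J>0$. Choose $C$ which works for all $G_i$. It works
for $v$, because $A(v)\ge\sum v(G_i)A(G_i)$, while $v(I)=\sum v(G_i)\ord_{G_i}I$ for $I=J,\m$.
\end{proof}

\begin{theorem}\label{initial}
In suitable coordinates there is a weight $\p$ such that $f_\p$ is lc or $f_\p=t^3+(x^2-zy)^2$.
\end{theorem}
\begin{proof}
Call a choice of coordinates and weight \emph{admissible} if $A(\p)\le2\min p_i$. For example, $(1,1,1,1)$ is
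admissible. We first show that $A(\p)/|\p|$ attains a minimum over all admissible choices.

Name the coordinates $x_1,\dots,x_4$ so that $p_1\ge\dots\ge p_4$. Then
$$\p(J)\ge\p(f)-p_1=p_2+p_3+p_4-A(\p)\ge p_2 ,$$
so $p_2\le3Cp_4$ by Lemma \ref{jac}. Since $\dim\Sing X\le1$, we can fix $\ell\in\m$ and $r$, independently of
the coordinates, with $\m^r\subset J+(\ell)$. Write $f=x_1a+b(x_2,x_3,x_4)$, where $a\in\m$. If
$b\in\m^{r+2}$, then $J\subset(x_1,a)+\m^{r+1}$. Nakayama's lemma would give $\m^r\subset(x_1,a,\ell)$, which is
impossible in dimension four. Hence $\p(f)\le(r+1)p_2$. Altogether $|\p|\le Kp_4$, where $K=3C(r+1)+2$.

Normalize $|\p|=1$. Then all $p_i\ge1/K$ and $\p(f)\le1$, so monomials of degree greater than $K$ play no role.
In given coordinates the admissible weights are the rational points of a rational polytope, on which $A$ is
rational and piecewise linear. Both the polytope and the function are determined by the set of monomials of
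degree at most $K$ in $f$. There are finitely many such sets, so the minimum is attained.

Take a minimizing choice, and suppose that $f_\p$ is not lc. Then $A(\p)>0$ by Corollary \ref{cone}. Apply
Proposition \ref{key} to $f_\p$; its coordinate change does not affect $\p(f)$. Put $\p'=\p+\ep\q$ and use
\eqref{perturb}. If $\q(f_\p)\ge|\q|$, then $A(\p')\le A(\p)$ and $|\p'|>|\p|$. So $\p'$ is admissible and has a
smaller ratio, a contradiction. Therefore $f_{\p'}=t^3+(x^2-zy)^2$.
\end{proof}

This completes the reduction to the two cases. The same minimization, with one more variable, finds the blow-up
in the second case. Note that any irreducible $\p$-homogeneous ternary quadratic form becomes $g=x^2-zy$ in
suitable homogeneous linear coordinates.

\begin{theorem}\label{second}
If $f_\p=t^3+g^2$, then $X\cong\{g-u=\Phi=0\}\subset\CC^5$, and there is a weight $\w$ with $A(\w)\ge0$ such that
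$X_\w=\{g=u^2+t^3+tP(z,x,y)+Q(z,x,y)=0\}$ is lc outside $0$.
\end{theorem}
\begin{proof}
A \emph{presentation} consists of coordinates on $\CC^4$, a function $\Phi(u,t,z,x,y)$ with $\Phi|_{u=g}=f$ which
contains the terms $u^2$ and $t^3$, and a weight
$$\w=(\tfrac12,\tfrac13,2\alpha,\alpha+\beta,2\beta),\qquad \alpha+\beta<\tfrac14,$$
with $\w(\Phi)=1$. Then $(g-u)_\w=g$ and $A(\w)=\alpha+\beta-\frac16$. One presentation is obtained by taking
$\Phi=u^2+f-g^2$ and slightly decreasing the weights of $z,x,y$ in $\p/\p(f)$. Fix rational $\sigma<\frac14$ and
$\kappa>0$ so that it satisfies
$$\alpha+\beta\le\sigma,\qquad A(\w)\le\kappa\min(\alpha,\beta),$$
and consider only presentations which satisfy these inequalities.

By Lemma \ref{chart}, $\w$ induces a divisorial valuation $v$ on $\{u=g\}=\CC^4$ with $A(v)=A(\w)$. In particular
$A(\w)\ge0$. All variables have weight at most $\frac12$, so $v(J)\ge\frac12$. Also $v(\m)\le2\min(\alpha,\beta)$.
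Lemma \ref{jac} now bounds $\min(\alpha,\beta)$ away from zero. As before, only finitely many monomials matter, and
we can choose a presentation with $A(\w)$ minimal.

Let $2uc$ be the part of $\Phi_\w$ which is linear in $u$. Since $c$ has weight $\frac12$, we can write
$c=2x\xi-y\zeta-z\eta$, where $\zeta,\xi,\eta$ are homogeneous of greater weights than $z,x,y$ respectively. The change
$$(z',x',y')=(z+\zeta,\,x+\xi,\,y+\eta),\qquad u'=u+c+\xi^2-\zeta\eta$$
preserves $g-u$, and it acts on initial forms by $u'=u+c$. So we may assume that $c=0$. After a translation of $t$ we
get $\Phi_\w=u^2+t^3+tP+Q$. Under the substitution $(z,x,y)=(a^2,ab,b^2)$, the variety $X_\w$ is the quotient of
$$u^2+t^3+t\widehat P(a,b)+\widehat Q(a,b)=0$$
by $(a,b)\mapsto(-a,-b)$. It is reduced, and it is canonical at its nonzero points with $a=b=0$.

Suppose that $X_\w$ is not lc outside $0$. Then $A(\w)>0$ by Lemma \ref{chart}. At a non-lc point we have
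$(a,b)\ne0$ and $u=t=0$. Let $h$ be the equation of the orbit of $(a,b)$. The transversal singularity is not Du Val, so
$$h^4\mid\widehat P,\qquad h^6\mid\widehat Q .$$
We can arrange that these relations hold for $h=a$. This is clear if $\widehat P=\widehat Q=0$. Otherwise the product of
all such $h$ has weight at most $\frac16<\alpha+\beta$. So there is only one $h$, and it is smooth. It is odd, because
$\widehat P$ and $\widehat Q$ are even. Up to exchanging $z$ and $y$, therefore, $h=a-\lambda b^{2k+1}$. It is turned into
$a$ by the homogeneous change
$$x\mapsto x+\lambda y^{k+1},\qquad z\mapsto z+2\lambda xy^k+\lambda^2y^{2k+1},$$
which preserves $g$.

Subtract a multiple of $g-u$ from $\Phi$ so that $P$ and $Q$ have degree at most one in $x$. Their monomials then
correspond bijectively to those of $\widehat P$ and $\widehat Q$. Hence $\q(\Phi_\w)=6$ for $\q=(3,2,2,1,0)$. By
\eqref{perturb}, the weight $(\w+\ep\q)/(1+6\ep)$ gives a presentation which satisfies our inequalities and has
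$A=A(\w)/(1+6\ep)$. This contradicts minimality.
\end{proof}

\section{\bf Explicit description of the exceptional singularities}

\begin{theorem}\label{bound}
Let a $\p$-homogeneous polynomial $F$ in four variables define an exceptional singularity. Then $\min p_i\ge\p(F)/42$.
Hence $\deg F\le42$, and only finitely many primitive weights $\p$ occur.
\end{theorem}
\begin{proof}
Scale so that $\p(F)=1$, let $p_1\ge\dots\ge p_4$, and put $c=A(\p)/p_4$. By $(*)$ for $h=x_4$ and inversion of
adjunction, $c<1$ and $(\CC^4,\dv F+c\dv x_4)$ is plt outside $0$. So the log discrepancy $|\q|-cq_4-\q(F)$ is positive for
every nonzero $\q\ge0$ with a zero entry. This expression does not change when a multiple of $\p$ is added to $\q$. It is
therefore positive for all $\q\in\QQ^4\setminus\QQ\p$.

Let $S\subset\ZZ^3_{\ge0}$ be the set of exponents of $x_1,x_2,x_3$ in the monomials of $F$. It lies in the simplex
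$T=\{m\ge0:\sum_{i\le3}p_im_i\le1\}$. Taking $\q=(-v,0)$, we get
$$\max_{m\in S}\langle v,m\rangle>v_1+v_2+v_3\quad\text{for all nonzero }v\in\QQ^3 .$$
The vectors $(1,0,0)$ and $(1,1,0)$ give $p_1\le\frac12$ and $p_2\le\frac13$. Moreover, $(1,1,1)$ is an interior point of
the convex hull of $S$. The ray through it leaves the hull at a point $(\theta,\theta,\theta)$ with $\theta>1$. This point lies
on a facet containing three linearly independent points of $S$; let $\delta$ be the absolute value of their determinant.
Cramer's rule gives $\delta/\theta\in\ZZ$, and comparison with the volume of $T$ gives $\delta\le1/(p_1p_2p_3)$. So
$$\sigma:=p_1+p_2+p_3\le1/\theta\le1-1/\delta\le1-p_1p_2p_3 .$$
Raising $p_1$ to $\frac12$ and $p_2$ to $\frac13$ at the expense of $p_3$ shows that $p_1p_2p_3\ge\frac16(\sigma-\frac56)$. Thus
$\sigma\le\frac{41}{42}$, and $p_4\ge1-\sigma\ge\frac1{42}$.

By \eqref{gr}, $F$ is homogeneous for only one primitive weight. So this weight is determined by the set of monomials of $F$.
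\end{proof}

The bound is attained by $t^2+z^3+x^7+y^{42}$.

By \cite{Sh} and \cite[4.9]{Pr}, a klt threefold germ with a plt blow-up of its closed point is nonexceptional exactly when
$(E,\Diff_E(0))$ has a non-klt $n$-complement with $n\in\{1,2,3,4,6\}$. With Theorem \ref{transfer} this gives the following
description of the singularities tabulated in \cite{Kud1}, \cite{Kud2}. It is not used elsewhere in the paper.

\begin{corollary}
A $\p$-homogeneous $F\in\m^2$ defines an exceptional canonical singularity if and only if $A=A(\p)>0$, $\{F=0\}$ is canonical
outside $0$, and $(*)$ holds in the degrees $m=4A$ and $m=6A$. Then $\deg F\le42$, the log Del Pezzo surface is \eqref{diff}, and
the index is the least $n\ge1$ with $nA\in\sum\ZZ_{\ge0}p_i$.
\end{corollary}

For example, $t^2+z^3+x^{11}+y^{13}$ has $\p=(429,286,78,66)$ and $A=1$. So it is exceptional, of index $66$. The two families
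which \cite{Kud1} treats outside the tables are as follows.

\begin{theorem}
Let $k\in\{2,3\}$, let $f_{7-k}(z,x,y)$ be a form of degree $7-k$, and suppose that $t^k+f_{7-k}$ is canonical. Then it is
exceptional if and only if the curve $C=\{f_{7-k}=0\}\subset\PP^2$ contains no line and has only nodes $($for $k=3)$, or only nodes
and ordinary cusps $($for $k=2)$.
\end{theorem}
\begin{proof}
By \eqref{diff}, condition $(*)$ says that $(\PP^2,\frac{k-1}kC+\frac1kD)$ is klt for every effective $\QQ$-divisor $D$ of degree $1$.
If the condition on $C$ fails, this is violated by a line $D$. Take a component of $C$, or a line through a point of multiplicity at
least $3$, or the tangent at a forbidden double point. In the last case use the weights $(3,2)$ for $k=3$ and $(2,1)$ for $k=2$.

Conversely, if $C$ contains no line, all coefficients of the boundary are less than $1$. Let $v$ be a divisorial valuation centred at
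a point $P$, with log discrepancy $a$ on $\PP^2$. By inversion of adjunction on a general line through $P$, we have
$v(D)\le a-v(\m_P)$. At a smooth point or a node $v(C)\le a$. At a cusp $v(C)\le a+\frac12v(\m_P)$, as one checks on the minimal log
resolution. In each case $\frac{k-1}kv(C)+\frac1kv(D)<a$.
\end{proof}

We turn to case (2) with $\p=(4,3,3,3)$. Then
$$f=t^3+g^2+ta_3+b_5+(t^2c_2+ta_4+b_6)+\cdots,$$
where the letters with indices are forms of those degrees in $z,x,y$, and the dots have weight greater than $6$ for $(2,1,1,1)$.
Let $\Gamma$ be the conic $\{g=0\}\subset\PP^2$.

\begin{theorem}\label{jets}
Let $X=\{f=0\}$ be normal, with $f$ as above.
\begin{enumerate}
\item[(a)] Suppose that $a_3|_\Gamma\ne0$ and that the largest multiplicity $k$ of its zeros is at most $4$. Then $X$ is
exceptional if and only if $k=1$. In that case $X$ is canonical, the index is $4$, and
$(E,\Diff_E(0))=(\PP(1,1,6),\frac12H_1+\frac34H_2)$.
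\item[(b)] Suppose that $a_3|_\Gamma=0$, $b_5|_\Gamma\ne0$, and that the largest multiplicity $k$ of the zeros of $b_5|_\Gamma$ is at
most $6$. Then $X$ is exceptional if and only if $k\le3$. In that case $X$ is canonical, the index is $6$, and
$(E,\Diff_E(0))=(\PP(1,1,10),\frac12H_1+\frac23H_2)$.
\item[(c)] Suppose that $a_3=g\ell_1$ and $b_5=ge_3$. Then $X$ is exceptional if and only if the Weierstrass equation
$$u^2+u(t\ell_1+e_3)+t^3+t^2c_2+ta_4+b_6=0$$
defines an elliptic surface over $\Gamma$ with at most Du Val singularities. In that case $X$ is strictly lc, and $E$ is this
surface with its zero section contracted to an $A_1$ point.
\end{enumerate}
In {\rm(a)} and {\rm(b)}, $H_1$ and $H_2$ are hyperplane sections of the cone. If the equation in {\rm(c)} is $u^2+t^3+b_6=0$, the
condition is that $b_6|_\Gamma$ has only zeros of multiplicity at most $5$. Multiplicities $2,3,4,5$ give points of type
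$A_2,D_4,E_6,E_8$.
\end{theorem}
\begin{proof}
Form $\Phi$ from $f$ by replacing $g$ by $u$ in $g^2$, and also in $a_3$ and $b_5$ where they are assumed divisible by $g$. Take
$$\w=(9,6,4,4,4),\qquad(15,10,6,6,6),\qquad(3,2,1,1,1).$$
Then $\Phi_\w$ is $u^2+t^3+ta_3$, or $u^2+t^3+b_5$, or the polynomial in (c), and $A(\w)=1,1,0$ respectively. In case (c), if $X$ is lc
then $X_\w$ is lc outside $0$ by Lemma \ref{chart}. So (c) follows from Theorem \ref{transfer}.

In cases (a) and (b) the zeros of multiplicity $j$ give transversal singularities $u^2+t^3+tr^j$ and $u^2+t^3+r^j$ of $X_\w$. Elsewhere
outside $0$ it is canonical. If $k=4$ in (a), or $k=6$ in (b), then $X$ is not exceptional by Theorem \ref{transfer}(1). For smaller $k$
the blow-up is plt. By \eqref{diff}, $E=\PP(1,1,e)$ with coordinates $a,b$ and $t^2$ (resp.\ $t^3$), and the different is
$\Delta=\frac12H_1+\delta H_2$, where $H_1=\{u=0\}\setminus\{t=0\}$ (closed up) and $H_2=\{t=0\}$. For a ruling $\ell$ we have
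$-(K_E+\Delta)\sim_\QQ\kappa\ell$. Here
$$(e,\delta,\kappa)=(6,\tfrac34,\tfrac12),\qquad\text{resp.}\quad(10,\tfrac23,\tfrac13).$$
A zero of multiplicity $j$ gives a point where $H_1$ and $H_2$ have contact of order $j$. If $\ell$ passes through it, then
$(E,\Delta+\kappa\ell)$ is klt there exactly when $j+1>(\frac12+\delta)j+\kappa$. This is the stated bound on $k$, so the bound is
necessary.

Assume that it holds, and let $D\sim_\QQ\kappa\ell$ be effective. On the orbifold chart at the vertex, $D$ has multiplicity at most
$\kappa<1$, so $(E,\Delta+D)$ is klt there. At any other point $P$ we may assume, by convexity, that $D$ does not contain the ruling
through $P$. Then $\mult_PD\le D\cdot\ell=\kappa/e=:\ep$, so $(E,D/\ep)$ is lc at $P$. The pair $(E,\Delta/(1-\ep))$ is klt: its
coefficients are $\frac6{11},\frac9{11}$ with $j\le1$, or $\frac{15}{29},\frac{20}{29}$ with $j\le3$. By convexity $(E,\Delta+D)$ is klt.
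The indices are given by Theorem \ref{transfer}(3).
\end{proof}

Parts (b) and (c) correspond to \cite[3.3, 3.5]{Kud1}. There the conditions are stated through the multiplicities of the factors of
$b_5$ and $b_6$. These agree with the multiplicities of the zeros on $\Gamma$ when the reduced curves are transversal to $\Gamma$. If
$k$ exceeds the bounds assumed in (a) and (b), higher jets matter, and the blow-up of an exceptional $X$ is the one given by Theorem
\ref{second}.

\begin{example}\label{counter}
Consider the isolated singularities
$$f=t^3+(x^2-zy)^2+z^m+y^n,\qquad (m,n)=(4,5)\ \text{or}\ (5,6).$$
Take $\Phi=u^2+t^3+z^m+y^n$, $\alpha=\frac1{2m}$ and $\beta=\frac1{2n}$. Then $X_\w$ is the quotient of $\{u^2+t^3+a^{2m}+b^{2n}=0\}$ by an
involution which is free in codimension one. These two Brieskorn singularities are exceptional \cite[5.1]{IP}, and $(*)$ descends to the
quotient. So both singularities $X$ are exceptional and canonical. By \eqref{gr} they do not belong to case (1).

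For $(5,6)$ we have $b_5=z^5$, although $X$ is exceptional. So \cite[3.3]{Kud1} needs an extra hypothesis, such as the one in (b).

For $(4,5)$ the cubic part of $f$ is $t^3$. The restriction of the quartic part to $\{t=0\}$ is independent of the coordinates up to a linear
change, and it equals $g^2+z^4$, which is not a square. So whenever $f_\p=t^3+g_2^2$ in some coordinates, with $g_2$ a quadratic form, $\p$
is not proportional to $(4,3,3,3)$. By \eqref{perturb}, all the weights $\p+\ep(4,3,3,3)$ then give the same initial form. Thus $\p$ is not
unique, in any coordinates.
\end{example}

\begin{thebibliography}{99}
\bibitem{Hen} D.~Hensley, \emph{Lattice vertex polytopes with interior lattice points},
Pacific J. Math. {\bf 105} (1983), 183--191.

\bibitem{IP} S.~Ishii, Yu.~Prokhorov, \emph{Hypersurface exceptional singularities},
Internat. J. Math. {\bf 12} (2001), 661--687; arXiv:math/9910123.

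\bibitem{IT} S.~Ishii, M.~Tomari, \emph{Hypersurface non-rational singularities which look
canonical from their Newton boundaries}, Math. Z. {\bf 237} (2001), 125--147.

\bibitem{Kwk} M.~Kawakita, \emph{Inversion of adjunction on log canonicity},
Invent. Math. {\bf 167} (2007), 129--133.

\bibitem{Kaw} Y.~Kawamata, \emph{On Fujita's freeness conjecture for 3-folds and 4-folds},
Math. Ann. {\bf 308} (1997), 491--505.

\bibitem{Kol1} J.~Koll\'ar, \emph{Singularities of pairs},
Proc. Sympos. Pure Math. {\bf 62}, Part 1 (1997), 221--287.

\bibitem{Kol2} J.~Koll\'ar, \emph{Singularities of the minimal model program},
Cambridge Univ. Press, 2013.

\bibitem{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge Univ. Press, 1998.

\bibitem{Kud1} S.~A.~Kudryavtsev, \emph{Classification of three-dimensional exceptional log
canonical hypersurface singularities. I}, Izv. Math. {\bf 66} (2002), 949--1034;
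arXiv:math/0201025. Statements are quoted from the arXiv version.

\bibitem{Kud2} S.~A.~Kudryavtsev, \emph{Classification of three-dimensional exceptional log
canonical hypersurface singularities. II}, Izv. Math. {\bf 68} (2004), 355--364;
arXiv:math/0202105.

\bibitem{Log} K.~Loginov, \emph{Complements on log surfaces and threefolds}, arXiv:2612.26941.

\bibitem{MP} D.~Markushevich, Yu.~Prokhorov, \emph{Exceptional quotient singularities},
Amer. J. Math. {\bf 121} (1999), 1179--1189.

\bibitem{Pr} Yu.~Prokhorov, \emph{Blow-ups of canonical singularities},
Algebra (Moscow, 1998), de Gruyter, Berlin, 2000, 301--317.

\bibitem{Sh} V.~V.~Shokurov, \emph{Complements on surfaces},
J. Math. Sci. {\bf 102} (2000), 3876--3932.

\bibitem{Var} A.~N.~Varchenko, \emph{Newton polyhedra and estimation of oscillating integrals},
Funct. Anal. Appl. {\bf 10} (1976), 175--196.
\end{thebibliography}

\end{document}
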